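# Orbit equivalence rigidity for Gaussian thermostats from a single first integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echevarría Cuesta proved that if two negatively curved Gaussian thermostats on a closed surface are related by a smooth orbit equivalence isotopic to the identity, then their metrics define the same point of Teichmüller space. We give a short proof that constructs the conformal map directly. The uniformizing coordinate on the universal cover extends to a fibrewise holomorphic first integral of the flow. Its pullback by the orbit equivalence, averaged over the fibres, is the required map. We also recover the relation between the thermostat forms and the companion theorem for Anosov magnetic flows.

## 1. Introduction

Let $M$ be a closed connected oriented surface. A metric $g$ has Gaussian curvature $K$, area form $\mathrm{vol}$, complex structure $J$ and unit tangent bundle $\pi:SM\to M$. Let $X$ be the geodesic vector field, $V$ the vertical vector field, and $H=[V,X]$.

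For $\lambda\in C^\infty(SM,\mathbb R)$, the *thermostat* $(g,\lambda)$ is the flow $\varphi_t$ of $F=X+\lambda V$. Its curvature is
$$\mathbb K=K-H\lambda+\lambda^2+FV\lambda .$$
It is *magnetic* if $\lambda$ is a function on $M$. It is *Gaussian*, and written $(g,\theta)$, if $\lambda(x,v)=\theta_x(v)$ for a 1-form $\theta$. In the Gaussian case $\mathbb K\,\mathrm{vol}=K\,\mathrm{vol}+d\theta$. Equivalently, $\mathbb K=K-\operatorname{div}E$, where $E$ is dual to $\star\theta$.

Primes refer to a second thermostat on $M$. A *smooth orbit equivalence* is a diffeomorphism $\Phi:S'M\to SM$ such that $\Phi_*F'$ is a positive multiple of $F$. To say that $\Phi$ is isotopic to the identity, we identify $S'M$ with $SM$ by scaling the fibres.

**Theorem 1.** *Let $(g,\theta)$ and $(g',\theta')$ be Gaussian thermostats with $\mathbb K,\mathbb K'<0$, related by a smooth orbit equivalence isotopic to the identity. Then there is a diffeomorphism $\psi$ of $M$, isotopic to the identity, with $\psi^*g'=e^{2f}g$ for some $f\in C^\infty(M,\mathbb R)$. If $\star\theta$ or $\star'\theta'$ is closed, then $\star(\psi^*\theta'-\theta)$ is exact.*

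**Theorem 2.** *Let $(g,\lambda)$ and $(g',\lambda')$ be Anosov magnetic flows, related by a smooth orbit equivalence isotopic to the identity. Then $\psi^*g'=e^{2f}g$ with $\psi$ and $f$ as above. If the equivalence is a conjugacy and $f=0$, then $\lambda=0$ if and only if $\lambda'=0$.*

### Previous work

These are Theorems 1.3 and 1.2 of Echevarría Cuesta [EC]. To my knowledge, his is the only proof of Theorem 1 in the literature. It extends the method of Guillarmou, Lefeuvre and Paternain [GLP] for conjugacies of Anosov geodesic flows. For magnetic flows, Assenza, de Simoi, Marshall Reber and Terek [ADMT] obtain an isometry under stronger hypotheses: a volume-preserving conjugacy and cohomologous magnetic forms.

The proof in [EC] has six stages.

1. Holomorphic 1-forms are extended to invariant currents, following [AZ].
2. The equivalence is shown to preserve fibrewise holomorphic currents. This uses wave front sets, an orientation lemma, and attenuated tensor tomography, which rests on the Carleman estimates of [AR].
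3. A pairing formula for currents shows that the period matrices agree.
4. Torelli's theorem gives a biholomorphism in an unknown isotopy class.
5. The argument is repeated on finite covers. A lemma of [GLP], which separates points of Teichmüller space in the moduli space of some cover, then fixes the isotopy class.
6. The smooth Livšic theorem is used to compare the forms.

### What is new

The new contribution is the proof. We work on the universal cover and transport one function, the uniformizing coordinate $z$. The useful fact is that $dz$ is square integrable, because the unit disc has finite Euclidean area. So $L^2$ estimates apply on the cover, and they show that the transported function is holomorphic and has the same boundary values as $z$. The maximum principle then finishes the argument.

Stages 3, 4 and 5 disappear. So do the currents, the Carleman estimates, attenuated tomography, the orientation lemma and the Livšic theorem. The only energy identity needed is the ordinary Pestov identity. As a by-product, negative curvature is needed for only one of the two thermostats. The other may be any Anosov thermostat with both a magnetic and a Gaussian term.

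Several ideas are borrowed, and all are proved here in the form needed.

- The use of fibrewise holomorphic first integrals goes back to Pestov and Uhlmann [PU].
- The cone argument in Step 2 of Section 4 comes from [GLP] and [EC], as does the idea of removing the negative modes by a uniqueness theorem.
- Section 2 is essentially due to Dairbekov and Paternain [DP].
- Section 3 adapts the iterated Beurling transform of Paternain, Salo and Uhlmann [PSU2].
- The last step of Section 4 is in the spirit of the injectivity of the universal period map of Nag and Sullivan [NS].

### Results used without proof

We quote two dynamical facts, both also used in [EC].

* **(A)** A Gaussian thermostat with $\mathbb K<0$ is Anosov [Wo, Theorem 5.2].
* **(B)** If a thermostat is Anosov, then $M$ has genus at least 2 [Gh], and $V$ nowhere lies in $\mathbb RF\oplus E^s$ or in $\mathbb RF\oplus E^u$ [DP, Lemma 4.1].

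The rest is textbook material, chiefly uniformization, the closed graph theorem, and the fact that homotopic diffeomorphisms of $M$ are isotopic [FM, §1.4]. We use three properties of wave front sets [Hö, 8.1.3, 8.2.4, 8.3.1]:

- The Fourier transform of a compactly supported distribution $u$ decays rapidly in any closed cone of directions that do not occur in $\operatorname{WF}(u)$.
- The wave front set is natural under diffeomorphisms.
- If $Fu=0$, then $\xi(F)=0$ for all $\xi\in\operatorname{WF}(u)$.

## 2. The Pestov estimate

Use $g$ to uniformize $M=\mathbb D/\Gamma$, where $\Gamma$ is a group of Möbius transformations of the unit disc. Let $N$ be the unit tangent bundle of the lift of $g$ to $\mathbb D$. Everything in this section holds on both $SM$ and $N$. Norms of derivatives are taken in the frame $(X,H,V)$.

This frame satisfies $[V,H]=-X$ and $[X,H]=KV$, and each of its fields preserves the Liouville volume $\mu$. We use the frame to orient $SM$. Inner products and adjoints refer to $L^2(\mu)$. In particular,
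$$F^*w=-Fw-(V\lambda)w=-Xw-V(\lambda w).$$
Put $Y=[V,F]=H+(V\lambda)V$. Then $Y^*=-Y-V^2\lambda$, and
$$[V,Y]=-F+(\lambda+V^2\lambda)V,\qquad [F,Y]=\mathbb KV-\lambda F-(V\lambda)Y. \tag{1}$$

Every distribution has a vertical Fourier expansion $u=\sum u_k$ with $Vu_k=iku_k$. We call $u_k$ its *mode* $k$. We say that $u$ is *fibrewise holomorphic* if it has only modes $k\ge0$, and a *first integral* if $Fu=0$.

A thermostat has *degree at most one* if $\lambda$ has only the modes $-1,0,1$. In that case $F$ shifts modes by at most one. For a function $h$ on the surface we have $Fh=dh(v)$, and $h$ is holomorphic exactly when $(Fh)_{-1}=0$.

The *Pestov identity* states that, for $w\in C_c^\infty$,
$$\|VFw\|^2-\|Fw\|^2=\|FVw\|^2-\langle\mathbb KVw,Vw\rangle. \tag{2}$$
To check it, take $w$ real. Then $\|VFw\|^2-\|FVw\|^2=\langle Yw,VFw\rangle+\langle Yw,FVw\rangle$. Integration by parts and the first formula in (1) turn the right side into
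$$\|Fw\|^2+\langle (Y-\lambda)Fw,Vw\rangle-\langle FYw+(V\lambda)Yw,Vw\rangle .$$
The second formula in (1) now gives (2).

Suppose the flow is Anosov. In the bundle $Q=T(SM)/\mathbb RF=E^s\oplus E^u$, write $V=V^s+V^u$. Both components are continuous, and by (B) they vanish nowhere. Hence, in $Q$,
$$d\varphi_{-t}V(\varphi_tp)=a_t(p)V^s(p)+b_t(p)V^u(p), \tag{3}$$
where $a_t,b_t>0$ are multiplicative cocycles, smooth in $t$. By hyperbolicity, $a_t/b_t$ tends to $\infty$ as $t\to+\infty$ and to $0$ as $t\to-\infty$.

**Lemma 3.** *For an Anosov thermostat, the frame $(F,V^u,V^s)$ is positively oriented. Moreover, there is $\delta>0$ such that every smooth $w$ in the Sobolev space $H^2$ satisfies*
$$\delta\|Vw\|^2\le\sum_k(k^2-1)\|(Fw)_k\|^2. \tag{4}$$
*In particular, if $Fw$ has only the modes $-1,0,1$, then $Vw=0$.*

*Proof.* Put $r^s=\dot a_0$ and $r^u=\dot b_0$. Differentiating (3) gives $-Y=r^sV^s+r^uV^u$ in $Q$. So $r^s$ and $r^u$ are continuous, and
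$$H\wedge V=Y\wedge V=(r^s-r^u)\,V^u\wedge V^s .$$
Thus $r^s-r^u$ never vanishes. Its integral along an orbit is $\log(a_t/b_t)$, which tends to $+\infty$, so $r^s>r^u$. This proves the first claim.

Differentiating (3) twice and using (1), we find that $r=r^s$ and $r=r^u$ both solve
$$Fr+r^2+(V\lambda)r+\mathbb K=0.$$
For $y\in C_c^\infty$, integration by parts therefore gives
$$\|Fy-ry\|^2=\|Fy\|^2-\langle\mathbb Ky,y\rangle.$$
By the triangle inequality, $\|(r^s-r^u)y\|^2$ is at most four times the right side. Take $y=Vw$ and apply (2). This gives (4) for $w\in C_c^\infty$.

To extend (4) to $H^2(N)$, multiply $w$ by increasing finite partial sums of a $\Gamma$-invariant partition of unity. These cutoffs have uniformly bounded derivatives, so we may pass to the limit. ∎

## 3. Extending the coordinate to a first integral

On $\mathbb D$, write $g=e^{2\rho}|dz|^2$, and let $\vartheta$ be the Euclidean angle of a tangent vector. Then $Fz=e^{-\rho}e^{i\vartheta}$ and $\mu=e^{2\rho}\,dx\,dy\,d\vartheta$. Hence
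$$\|Fz\|^2_{L^2(N)}=2\pi^2<\infty. \tag{5}$$

**Lemma 4.** *A Gaussian thermostat with $\mathbb K<0$ has a distributional first integral on $N$ of the form*
$$u=z+\sum_{k\ge2}u_k,\qquad \sum_{k\ge2}k^{-n}\|u_k\|^2_{L^2(N)}<\infty\quad\text{for some }n. \tag{6}$$

*Proof.* We first reduce to the case $d\theta=0$, the Gauduchon normalization of Weyl geometry. The trajectories in $\mathbb D$ are the curves along which $d\vartheta=\theta-\star d\rho$, and $\mathbb K\,\mathrm{vol}=d(\theta-\star d\rho)$. So replacing $(g,\theta)$ by $(e^{2\sigma}g,\theta+\star d\sigma)$, with $\sigma\in C^\infty(M,\mathbb R)$, preserves first integrals, modes and the sign of $\mathbb K$. It changes $L^2$ norms by bounded factors.

Choose $\sigma$ with $d\star d\sigma=-d\theta$. We may then assume that $d\theta=0$ and $K\le-2\kappa$ for a constant $\kappa>0$. Now $(g,t\theta)$ has thermostat curvature $K$ for every real $t$.

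Let $w\in C_c^\infty(N)$ have the single mode $k\ge1$, and take $t=(k+1)/k$. Write
$$(X+t\lambda V)w=Xw+i(k+1)\lambda w=P_++P_-,$$
where $P_\pm$ has mode $k\pm1$. Identity (2) for $(g,t\theta)$ reads $2k(\|P_+\|^2-\|P_-\|^2)=-k^2\langle Kw,w\rangle$. Therefore
$$\|P_-\|^2+\kappa k\|w\|^2\le\|P_+\|^2 .$$
On the other hand,
$$(F^*w)_{k+1}=-P_+,\qquad (F^*w)_{k-1}=-P_-+2i\lambda_{-1}w.$$
With $A=4\|\lambda_{-1}\|_\infty^2/\kappa$, the Cauchy–Schwarz inequality gives
$$\kappa\|w\|^2\le\|(F^*w)_{k+1}\|^2,\qquad \|(F^*w)_{k-1}\|^2\le\Big(1+\frac Ak\Big)\|(F^*w)_{k+1}\|^2. \tag{7}$$

Set $u_0=z$. We construct $u_2,u_4,\dots$ in turn. For odd $k\ge1$, the equation $(Fu)_k=0$ says that
$$\langle(F^*w)_{k+1},u_{k+1}\rangle=-\langle(F^*w)_{k-1},u_{k-1}\rangle$$
for all $w\in C_c^\infty(N)$ of mode $k$. By the Riesz representation theorem, there is a solution $u_{k+1}$ of norm at most $C$ whenever the right side is bounded in modulus by $C\|(F^*w)_{k+1}\|$.

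For $k=1$, the right side equals $-\langle w,Fz\rangle$, so (5) and the first inequality in (7) give $u_2\in L^2(N)$. For $k\ge3$, the second inequality gives a solution with
$$\|u_{k+1}\|^2\le(1+A/k)\|u_{k-1}\|^2.$$
Hence $\|u_k\|^2=O(k^A)$, and $u=z+u_2+u_4+\cdots$ converges as a distribution and satisfies (6).

The positive odd modes of $Fu$ vanish by construction. The only other possible mode is $(Fz)_{-1}$, which is zero. ∎

## 4. The conformal map

By (A) and Lemma 4, the next proposition implies the first assertion of Theorem 1.

**Proposition 5.** *Let $(g,\lambda)$ and $(g',\lambda')$ be Anosov thermostats of degree at most one, and let $\Phi:S'M\to SM$ be a smooth orbit equivalence isotopic to the identity. Suppose $(g,\lambda)$ has a first integral $u$ as in (6). Then there is a biholomorphism $\psi:(M,J)\to(M,J')$ isotopic to the identity.*

*Proof.* Let $N'$ be the unit tangent bundle of the lift of $g'$ to the same disc $\mathbb D$. Lifting the isotopy gives a $\Gamma$-equivariant lift $\Phi:N'\to N$. For a distribution $U$ on $N$, put
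$$TU=\sum_{k\le0}(U\circ\Phi)_k,$$
where the modes are taken with respect to $V'$.

**Step 1: signs.** The map $d\Phi:Q'\to Q$ intertwines the linearized flows up to a time change. So it preserves the stable and unstable lines, and it sends $V'^s$ to $c^sV^s$ and $V'^u$ to $c^uV^u$, for nowhere vanishing continuous functions $c^s,c^u$. Since $\Phi$ preserves the orientation and the flow direction, Lemma 3 gives $c^sc^u>0$.

If both functions are negative, describe the primed thermostat using the opposite orientation of $M$. This replaces $J',V',H',\lambda'$ by their negatives and leaves $F'$ unchanged. Step 5 will show that this case does not occur. In either case we now have
$$d\Phi(V')=c^sV^s+c^uV^u\ \text{ in }Q,\qquad c^s,c^u>0. \tag{8}$$

**Step 2: if $U$ is a fibrewise holomorphic first integral, then $TU$ is smooth.** We use two elementary facts about a distribution $W$ on $N$, or likewise on $N'$.

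* (a) If $W$ is fibrewise holomorphic, then $\xi(V)\ge0$ on $\operatorname{WF}(W)$.
* (b) If $\xi(V)>0$ on $\operatorname{WF}(W)$, then $\sum_{k\le0}W_k$ is smooth.

To prove them, cut off in the base, so that $W$ is compactly supported in $\mathbb R^2\times S^1$ and $V=\partial_\vartheta$. Its Fourier transform $\widehat W(\zeta,k)$ is polynomially bounded. If $\chi(\vartheta)$ is a cutoff supported in an arc, then
$$\widehat{\chi W}(\zeta,\tau)=\frac1{2\pi}\sum_k\widehat W(\zeta,k)\,\widehat\chi(\tau-k).$$
In case (a), only $k\ge0$ occur. On each cone $\tau\le-\epsilon|\zeta|$ we have $|\tau-k|=|\tau|+k$, so the sum decays rapidly there. In case (b), each $\widehat{\chi W}$ decays rapidly on the cone $\tau\le0$. Summing over a partition of unity in $\vartheta$ shows that $\widehat W(\zeta,k)$ decays rapidly for $k\le0$. This proves both facts.

Now let $\xi\in\operatorname{WF}(U)$ lie over $p$. Since $FU=0$, we have $\xi(F)=0$, so $\xi$ is a nonzero functional on $Q_p$. Since $U\circ\varphi_t=U$, the covector $\xi\circ d\varphi_{-t}$ at $\varphi_tp$ also lies in $\operatorname{WF}(U)$. By (a) and (3),
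$$a_t\,\xi(V^s)+b_t\,\xi(V^u)\ge0\qquad\text{for all }t .$$
Letting $t\to\pm\infty$ gives $\xi(V^s)\ge0$ and $\xi(V^u)\ge0$. They are not both zero, so $\xi(d\Phi(V'))>0$ by (8). Thus (b) applies to $U\circ\Phi$.

**Step 3: behaviour at infinity.** Write $Tu=h+w$, where $h=(u\circ\Phi)_0$ is a smooth function on $\mathbb D$ and $w$ is smooth with only negative modes. We claim that
$$w\in H^2(N'),\qquad h(z)-z\to0\ \text{ as }|z|\to1. \tag{9}$$

Below, $B$, $B_0$ and $B_1$ denote closed discs in $\mathbb D$ centred at $0$. Let $\mathcal E$ be the space of fibrewise holomorphic first integrals $U$ for which all the seminorms
$$|U|_B^2=\sum_{k\ge0}(1+k)^{-n}\|U_k\|^2_{L^2(N|_B)}$$
are finite, with $n$ as in (6). Convergence in these seminorms implies convergence as distributions. Hence $\mathcal E$ is a Fréchet space, and the map $T:\mathcal E\to C^\infty(N')$ given by Step 2 has closed graph. So $T$ is continuous.

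Fix a disc $B_0$ whose $\Gamma$-translates cover $\mathbb D$. By continuity, there are a disc $B\supset B_0$ and a constant $C$ with
$$\|TU\|_{C^2(N'|_{B_0})}\le C|U|_B\qquad\text{for all }U\in\mathcal E. \tag{10}$$

For $\gamma\in\Gamma$, the distribution $u\circ\gamma-\gamma(0)$ lies in $\mathcal E$. Put
$$\varepsilon_\gamma=|u\circ\gamma-\gamma(0)|_B+\sup_{z\in B}|\gamma(z)-\gamma(0)|.$$
We check that $\sum_\gamma\varepsilon_\gamma^2<\infty$. The translates of any compact set have bounded overlap, so by (6) the modes $k\ge2$ make a finite contribution. For mode $0$ and the supremum, take a disc $B_1$ strictly larger than $B$. The mean value inequality for the holomorphic function $\partial_z\gamma$ gives
$$\sup_B|\gamma-\gamma(0)|^2\le C\int_{B_1}|\partial_z\gamma|^2\,dx\,dy=C\operatorname{Area}_{\rm Eucl}(\gamma B_1).$$
These areas have a finite sum, again by bounded overlap.

The operator $T$ commutes with $\Gamma$ and fixes constants. Apply (10) to $u\circ\gamma-\gamma(0)$, and separate mode $0$ by averaging over the fibres. This gives
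$$\|w\circ\gamma\|_{C^2(N'|_{B_0})}+\sup_{B_0}|h\circ\gamma-\gamma|\le C\varepsilon_\gamma ,$$
with $C$ independent of $\gamma$. Since $(\varepsilon_\gamma)$ is square summable, (9) follows.

**Step 4: $h$ is $J'$-holomorphic.** Since $w$ has only modes $\le-1$, the function $F'w$ has only modes $\le0$. Since $F'(u\circ\Phi)=0$, we also have $F'w=-F'(u\circ\Phi-w)$, which has only modes $\ge-1$. By (9) and Lemma 3, $V'w=0$, and hence $w=0$.

So $u\circ\Phi$ is fibrewise holomorphic. Mode $-1$ of the equation $F'(u\circ\Phi)=0$ now reads $(F'h)_{-1}=0$, as required.

**Step 5: $h$ descends to a biholomorphism.** By (9), $h$ is nonconstant and $|h(z)|\to1$ as $|z|\to1$. The maximum principle gives $h(\mathbb D)\subset\mathbb D$.

Let $\gamma\in\Gamma$. It preserves $J'$ because it is a deck transformation, and it is also a Möbius map. So $h\circ\gamma-\gamma\circ h$ is a $J'$-holomorphic function. By (9) and the uniform continuity of $\gamma$ on $\overline{\mathbb D}$, this function tends to $0$ as $|z|\to1$. The maximum principle gives
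$$h\circ\gamma=\gamma\circ h .$$

Thus $h$ descends to a holomorphic map $h_M:(M,J')\to(M,J)$. The hyperbolic geodesics from $z$ to $h(z)$ give a homotopy from the identity to $h_M$. With respect to the complex orientations, $h_M$ therefore has degree $-1$ if we reversed the orientation in Step 1, and degree $1$ otherwise. A holomorphic map cannot have negative degree. So there was no reversal, and $h_M$ has degree one and is a biholomorphism.

Put $\psi=h_M^{-1}$. This diffeomorphism is homotopic, hence isotopic, to the identity. ∎

## 5. The thermostat forms

We finish the proof of Theorem 1. As in [EC], we compare the divergences of the two flows.

Put $\eta=-\star\theta$, so that $V\lambda=\eta(v)$, and put $\omega=\iota_F\mu$. Every 1-form $\xi$ on $SM$ satisfies $\xi\wedge\omega=\xi(F)\mu$. In particular, $d\omega=(V\lambda)\mu=\pi^*\eta\wedge\omega$.

Since $\Phi$ is an orientation-preserving orbit equivalence, $\Phi^*\omega=e^q\omega'$ for a smooth function $q$. Taking exterior derivatives gives
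$$(\Phi^*\pi^*\eta)(F')=F'q+\eta'(v).$$
Suppose $\eta$ is closed. As $\pi\circ\Phi$ is homotopic to $\pi'$, we have $\Phi^*\pi^*\eta=\pi'^*\eta+dq_1$ for a smooth function $q_1$. Hence
$$F'(q-q_1)=(\eta-\eta')(v).$$
By Lemma 3 on $S'M$, the function $q-q_1$ is a function on $M$. Its differential is $\eta-\eta'$. If instead $\eta'$ is closed, apply the same argument to $\Phi^{-1}$.

In both cases, $\star\theta$ and $\star'\theta'$ are closed and cohomologous. Since $\psi$ is holomorphic, $\star\psi^*\theta'=\psi^*(\star'\theta')$. Since $\psi$ is isotopic to the identity, this form is cohomologous to $\star'\theta'$. So $\star(\psi^*\theta'-\theta)$ is exact, and Theorem 1 is proved. ∎

## 6. Magnetic flows

We now prove Theorem 2.

**The conformal map.** By Proposition 5, it suffices to find a first integral of the form (6). Here $F^*=-F$, so one is obtained from (4) by duality, as in [PSU1].

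For $w\in C_c^\infty(N)$ with only modes $\ge1$, put $Rw=\sum_{k\ge2}k(Fw)_k$. By (4),
$$\|w\|\le\|Vw\|\le\delta^{-1/2}\|Rw\|.$$
By (5) and the Riesz theorem, there is $y\in L^2(N)$ with only modes $\ge2$ such that $\langle Rw,y\rangle=\langle w,Fz\rangle$ for all such $w$. Put $u=z+\sum_{k\ge2}ky_k$. Then $Fu$ has only modes $\ge1$, and
$$\langle w,Fu\rangle=\langle w,Fz\rangle-\langle Rw,y\rangle=0$$
for all such $w$. So $Fu=0$, and (6) holds with $n=2$.

**The magnetic field.** This part is a variant of the arguments in [Pa] and [EC]. Suppose $\Phi$ is a conjugacy and $f=0$, so that $g$ and $g'$ have equal areas. By symmetry, it suffices to assume $\lambda=0$ and prove $\lambda'=0$.

Both flows preserve their Liouville volumes, so the Jacobian of $\Phi$ is a smooth first integral. By Lemma 3 it is a function on $M$, and hence constant. The total volumes agree, so $\Phi^*\mu=\mu'$. It follows that $\Phi^*\omega=\omega'$.

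Let $(\alpha,\beta,\nu)$ be the coframe dual to $(X,H,V)$. The structure equations give
$$\omega=-d\alpha+\pi^*(\lambda\,\mathrm{vol}),\qquad d\nu=-\pi^*(K\,\mathrm{vol}),$$
and likewise for the primed system. So the 1-form $\xi=\alpha'-\Phi^*\alpha$ satisfies $\xi(F')=0$ and $d\xi=\pi'^*(\lambda'\,\mathrm{vol}')$.

Since $\chi(M)\ne0$, we can write $\lambda'\,\mathrm{vol}'=-cK'\,\mathrm{vol}'+d\varrho$ for a constant $c$ and a 1-form $\varrho$ on $M$. Then $\xi-c\nu'-\pi'^*\varrho$ is closed. Again because $\chi(M)\ne0$, the Gysin sequence shows that $\pi'^*$ is surjective on first de Rham cohomology. After adding a closed form to $\varrho$, we therefore have
$$\xi=c\nu'+\pi'^*\varrho+dq$$
for a smooth function $q$. Evaluating on $F'$ gives $F'q=-c\lambda'-\varrho(v)$.

By Lemma 3, $q$ is a function on $M$. Comparing modes gives $c\lambda'=0$ and $\varrho=-dq$. Hence $\lambda'=-cK'$, and so $\lambda'^2=-c\lambda'K'=0$. ∎
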